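\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sgn}{\operatorname{sgn}}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{nota}[lemma]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Matrices over a noncommutative ring]{On the degree of integrality
of a matrix over a noncommutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Par\'e and Schelter, an $n\times n$ matrix over an
arbitrary ring satisfies a monic equation whose degree depends only on
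$n$. Their bound on this degree is doubly exponential. We prove singly
exponential bounds: $2^{n^4}$ over any ring, and $(2n^2-2)^{n^2}$ over a
$\Q$-algebra. We also show that the degree is at least $n(n+1)/2$ in
every characteristic. Its exact order of growth remains open.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

This article is about what remains of the Cayley--Hamilton theorem when
the entries of a matrix do not commute. Let $R$ be a ring, identified
with the ring of scalar matrices in $M_n(R)$. A matrix $A\in M_n(R)$ is
\emph{integral of degree $m$} if $A^m$ is a sum of terms
\[r_0Ar_1A\cdots Ar_j,\qquad r_i\in R,\quad j<m.\]
Par\'e and Schelter \cite{ps} proved in 1978 that this always holds for
some $m$ depending only on $n$. For a commutative ring $k\ne0$, we write
$d_k(n)$ for the least $m$ which works for all matrices over all
$k$-algebras. Thus $d_k(n)\le d_\Z(n)$.

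The problem is to find the size of $d_k(n)$. Robson \cite{robson} began
the study of the equations satisfied by the generic matrix over a free
algebra, and showed that for $n=2$ they are generated by four cubics.
Pearson \cite{pearson} found monic equations of degree $7$ for $n=3$. For
general $n$, the proof in \cite{ps} roughly squares the degree in passing
from $n-1$ to $n$, and gives
\begin{equation*}
d_\Z(n)\le 2^{2^{n-1}}.
\end{equation*}
Better bounds are available for special coefficient rings, such as Lie
nilpotent ones \cite{szigeti}. For arbitrary rings, or even arbitrary
$\Q$-algebras, I know of no earlier bound which is less than doubly
exponential. We prove the following, for all $n\ge2$:

\begin{itemize}
\item $d_\Q(n)\le(2n^2-2)^{n^2}$ (Corollary \ref{cQ}).
\item $d_\Z(n)\le 2^{n^4}$ (Theorem \ref{tZ}).
\item $d_k(n)\ge n(n+1)/2$ for every $k$ (Theorem \ref{tlow}).
\end{itemize}

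The two upper bounds are smaller than that of \cite{ps} for $n\ge11$ and
$n\ge18$ respectively. They also apply to products of distinct matrices
(Proposition \ref{pred}). They fall short of determining $d_k(n)$: in
particular, I do not know whether $d_k(n)$ is bounded by a polynomial.

The proofs make no induction on $n$. In Section \ref{s1} we restate the
problem in terms of generic matrices with commuting entries: one has to
express $X_1\cdots X_m$ through shorter products \emph{whose factors stay
in increasing order}. Over $\Q$, trace identities give shorter products
as soon as $m\ge n^2$, but they shuffle the factors. In Section \ref{s3}
we restore the order by Cramer's rule, exchanging each factor with
matrices which occur inside the traces. The errors are minors of larger
and larger size, and vanish after $n^2$ steps. Over $\Z$ these trace
identities are not available, and Section \ref{s4} uses a finer
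filtration by minors instead.

Several ingredients are classical. Filtering by the number of alternating
variables, and exchanging a variable with an alternating set, are
techniques from the theory of Capelli identities, due to Razmyslov and
Zubrilin (see \cite{zubrilin}). Multiplying independent copies of a
polynomial in order to descend a filtration goes back at least to Higman
\cite{higman}. Lemma \ref{lorth} b) is a weak form of the straightening
law for minors. The word used for the lower bound is the one which Kuzmin
\cite{kuzmin} introduced for nil algebras; see also \cite{domokos}.

\subsection*{Terminology and notation}
Rings are associative and unital. We fix a commutative ring $k\ne0$ and
an integer $n\ge2$, and put $N=n^2$. We write $[m]=\{1,\dots,m\}$. For
finite sets of integers, $T<T'$ means that every element of $T$ is
smaller than every element of $T'$. Congruences between matrices modulo
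an ideal are meant entry by entry.

\section{Reduction to commuting variables}\label{s1}

Let $P=k[x^{(i)}_{ab}\mid i\ge1,\ 1\le a,b\le n]$ be the commutative
polynomial ring, and let $X_i=(x^{(i)}_{ab})\in M_n(P)$. The ring $P$ is
multigraded by the degrees in $X_1,X_2,\dots$ For a finite set $T$ of
positive integers, let $P_T$ be the component which has degree $1$ in
$X_i$ for $i\in T$ and degree $0$ for $i\notin T$. A matrix is
\emph{multilinear on $T$} if its entries lie in $P_T$.

\begin{defn}
a) For $S=\{i_1<\dots<i_l\}$ we put $X_S=X_{i_1}\cdots X_{i_l}$, with
$X_\emptyset=1$. These are the \emph{increasing words}. We write $M$ for
the $P$-submodule of $M_n(P)$ which they span.\\
b) For $T$ finite and nonempty, let
\[L_T=\sum_{S\subsetneq T}P_{T\setminus S}\,X_S .\]
The elements of $X_T+L_T$ are called \emph{monic on $T$}. If $T=[m]$, we
also say \emph{monic of degree $m$}.
\end{defn}

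\begin{prop}\label{pred}
For $m\ge1$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] The zero matrix is monic of degree $m$.
\item[(ii)] For every $k$-algebra $R$ and all $A_1,\dots,A_m\in M_n(R)$,
the product $A_1\cdots A_m$ is a $k$-linear combination of products
obtained from it by replacing one or more factors $A_i$ by an entry of
$A_i$.
\item[(iii)] Every $n\times n$ matrix over every $k$-algebra is integral
of degree $m$.
\end{itemize}
\end{prop}

\begin{proof}
Given $A_1,\dots,A_m$, define a $k$-linear map $\theta:P_{[m]}\to R$ by
\[\theta\bigl(x^{(1)}_{a_1b_1}\cdots x^{(m)}_{a_mb_m}\bigr)
=(A_1)_{a_1b_1}\cdots(A_m)_{a_mb_m},\]
and apply it to matrices entry by entry. If
$\mu=\prod_{i\in[m]\setminus S}x^{(i)}_{a_ib_i}$, then
\begin{equation}\label{eqtheta}
\theta(\mu X_S)=B_1\cdots B_m,\qquad
B_i=\begin{cases}A_i&\text{if $i\in S$,}\\
(A_i)_{a_ib_i}&\text{if $i\notin S$.}\end{cases}
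\end{equation}
This proves (i) $\Rightarrow$ (ii). Taking all $A_i$ equal gives
(ii) $\Rightarrow$ (iii).

Assume (iii). Let $R$ be the free algebra $k\langle y_{ab}\rangle$, and
let every $A_i$ be the matrix $Y=(y_{ab})$. Take the component of degree
$m$ in an equation of integrality for $Y$. It expresses $Y^m$ as a
$k$-linear combination of products \eqref{eqtheta} with $S\ne[m]$. Here
$\theta$ is a bijection onto the component of degree $m$ of $R$. Hence
$X_{[m]}\in L_{[m]}$, which is (i).
\end{proof}

If (iii) holds for $m$, it holds for $m+1$. So these conditions say that
$m\ge d_k(n)$.

\begin{lemma}\label{lprod}
Let $T<T'$. If $p$ is monic on $T$ and $p'$ is monic on $T'$, then $pp'$
is monic on $T\cup T'$.
\end{lemma}

\begin{proof}
We have $X_SX_{S'}=X_{S\cup S'}$ for $S\subseteq T$ and $S'\subseteq T'$.
\end{proof}

\begin{nota}\label{ncopy}
Let $p$ be monic of degree $m$. For $j\ge1$ we put
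$T_j=\{(j-1)m+1,\dots,jm\}$, and write $p_j$ for the matrix obtained from
$p$ by the substitution $X_i\mapsto X_{(j-1)m+i}$. It is monic on $T_j$.
We call $p_1,p_2,\dots$ the \emph{copies} of $p$.
\end{nota}

\section{Minors of increasing words}\label{s2}

Number the entries of an $n\times n$ matrix from $1$ to $N$, in such a
way that entry number $N$ lies on the diagonal. We write $c(i)$ for entry
number $i$ of a matrix $c$.

\begin{defn}
Let $I\subseteq[N]$ have $s\ge1$ elements.\\
a) For $u=(u_1,\dots,u_s)\in M_n(P)^s$ and $c\in M_n(P)$, we put
\begin{align*}
\Delta_I(u)&=\det\bigl(u_j(i)\bigr)_{i\in I,\ 1\le j\le s},\\
\pi_{I,u}(c)&=\sum_{j=1}^s
\Delta_I(u_1,\dots,u_{j-1},c,u_{j+1},\dots,u_s)\,u_j .
\end{align*}
b) We write $\fa_I$ for the ideal of $P$ generated by the $\Delta_I(u)$,
where $u$ runs through the $s$-tuples of increasing words.
\end{defn}

The map $\pi_{I,u}$ is $P$-linear, and $\pi_{I,u}(c)$ depends only on the
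entries $c(i)$ with $i\in I$. If $c$ and the $u_j$ are multihomogeneous,
then $\pi_{I,u}(c)$ has the same multidegree as $\Delta_I(u)c$.

\begin{lemma}[Cramer's rule]\label{lcramer}
Let $e=\Delta_I(u)c-\pi_{I,u}(c)$.\\
a) For $\beta\in I$ we have $e(\beta)=0$.\\
b) For $\beta\notin I$ we have
\[e(\beta)=\pm\Delta_{I\cup\{\beta\}}(u,c)
=\Delta_I(u)c(\beta)+\sum_{i\in I}\pm
\Delta_{(I\setminus\{i\})\cup\{\beta\}}(u)\,c(i),\]
with signs independent of $u$ and $c$.\\
c) If the $u_j$ are increasing words and $c\in M$, then
$e(\beta)\in\fa_{I\cup\{\beta\}}$ for all $\beta\notin I$.
\end{lemma}

\begin{proof}
Consider the square matrix of size $s+1$ whose columns correspond to
$u_1,\dots,u_s,c$, and whose rows are their entries numbered by $I$,
followed by their entries numbered $\beta$. Expanding along the last row
shows that its determinant is $e(\beta)$. If $\beta\in I$, two rows are
equal, whence a). Expanding along the last column gives b). Finally c)
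follows from b) and linearity in $c$.
\end{proof}

\begin{lemma}\label{lgraded}
Let $\mathcal I$ be a family of nonempty subsets of $[N]$, and let
$\fa=\sum_{I\in\mathcal I}\fa_I$.\\
a) If a monic matrix of degree $m$ has its entries in $\fa$, so do its
copies.\\
b) Every element of $\fa\cap P_T$ is a sum of terms
$r\Delta_I(X_{S_1},\dots,X_{S_s})$, where $I\in\mathcal I$, the $S_j$ are
disjoint subsets of $T$, and $r\in P_{T\setminus\bigcup S_j}$.
\end{lemma}

\begin{proof}
A translation of the indices sends increasing words to increasing words,
which gives a). The generators of $\fa$ are multihomogeneous. To get b),
write the given element in terms of them and take the component in $P_T$.
\end{proof}

\section{Characteristic zero}\label{s3}

We first allow the factors to change places.

\begin{defn}
An integer $\nu\ge2$ is a \emph{shortening degree} over $k$ if
$X_1\cdots X_\nu$ is a sum of terms
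\begin{equation}\label{eqshort}
\lambda\,X_{i_1}\cdots X_{i_l},
\end{equation}
where $0\le l<\nu$, the indices $i_1,\dots,i_l\in[\nu]$ are distinct but
in any order, and $\lambda\in P_{[\nu]\setminus\{i_1,\dots,i_l\}}$.
\end{defn}

\begin{lemma}\label{lraz}
The integer $n^2$ is a shortening degree over $\Q$.
\end{lemma}

\begin{proof}
This is a standard consequence of Razmyslov's theorem \cite{razmyslov}:
a non-unital associative $\Q$-algebra which satisfies the identity
$x^n=0$ also satisfies $x_1\cdots x_{n^2}=0$ (see also \cite{df}).
Equivalently, in the free algebra, $x_1\cdots x_{n^2}$ is a $\Q$-linear
combination of multilinear elements
\[a\Bigl(\sum_{\sigma\in\fS_n}w_{\sigma(1)}\cdots w_{\sigma(n)}\Bigr)b,\]
where $a,b$ are words and $w_1,\dots,w_n$ are nonempty words. Substitute
$X_i$ for $x_i$. By the polarised Cayley--Hamilton identity, the sum in
parentheses becomes a combination of terms in each of which at least one
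$w_j$ occurs inside a trace. After multiplication by $a$ and $b$, these
terms have the form \eqref{eqshort}.
\end{proof}

For $s\ge1$, let $\fc_s=\sum_{|I|=s}\fa_I$. Then $\fc_1=P$, since
$\Delta_{\{N\}}(X_\emptyset)=1$, and $\fc_{N+1}=0$.

\begin{prop}\label{pstepQ}
Let $\nu$ be a shortening degree over $k$, and let $1\le s\le N$. Suppose
that there is a monic matrix $p$ of degree $m$ with entries in $\fc_s$.
Then there is a monic matrix of degree $(2\nu-2)m$ with entries in
$\fc_{s+1}$.
\end{prop}

\begin{proof}
Put $K=2\nu-2$ and $T=T_1\cup\dots\cup T_K$. By Lemma \ref{lprod}, the
product $p_1\cdots p_K$ of the copies of $p$ is monic on $T$. It suffices
to show that it is congruent modulo $\fc_{s+1}$ to an element of $L_T$.
There are three steps.

1) \emph{Shortening.} We have $K\ge\nu$. Apply the defining identity of
$\nu$ to $X_1\cdots X_K$, and again, after renaming the variables, to
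every resulting product which has at least $\nu$ factors. In the end
$X_1\cdots X_K$ is a sum of terms $\lambda X_{i_1}\cdots X_{i_l}$, with
distinct indices, $l\le\nu-1$, and
$\lambda\in P_{[K]\setminus\{i_1,\dots,i_l\}}$. Since $P$ is commutative,
we may substitute $p_i$ for $X_i$ in this identity. Thus $p_1\cdots p_K$
is a $k$-linear combination of terms
\begin{equation}\label{eqterm}
\Bigl(\prod_{b\in[K]\setminus\{i_1,\dots,i_l\}}p_b(\beta_b)\Bigr)\,
p_{i_1}\cdots p_{i_l},\qquad \beta_b\in[N].
\end{equation}
Those with $l=0$ are scalar matrices, hence lie in $L_T$. Fix a term with
$l\ge1$.

2) \emph{Extracting minors.} The scalar factor in \eqref{eqterm} involves
$K-l\ge l$ indices $b$. Choose $l$ of them, say $b_1<\dots<b_l$, and
apply Lemma \ref{lgraded} to the entries
$p_{b_j}(\beta_{b_j})\in\fc_s\cap P_{T_{b_j}}$. Then \eqref{eqterm}
becomes a sum of terms
\begin{equation}\label{eqterm2}
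r\,\bigl(\Delta_{I_1}(u^1)p_{i_1}\bigr)\cdots
\bigl(\Delta_{I_l}(u^l)p_{i_l}\bigr),
\end{equation}
each multilinear on $T$. Here $r\in P$ is multihomogeneous, $|I_j|=s$,
and $u^j$ is an $s$-tuple of increasing words with indices in $T_{b_j}$.

3) \emph{Exchanging.} Each $p_i$ lies in $M$. By Lemma \ref{lcramer} a)
and c), the term \eqref{eqterm2} is congruent modulo $\fc_{s+1}$ to
\begin{equation}\label{eqterm3}
r\,\pi_{I_1,u^1}(p_{i_1})\cdots\pi_{I_l,u^l}(p_{i_l}).
\end{equation}
The $j$-th matrix factor is now a $P$-linear combination of words
$X_{S_j}$ with $S_j\subseteq T_{b_j}$. As $T_{b_1}<\dots<T_{b_l}$, the
product $X_{S_1}\cdots X_{S_l}$ is the increasing word $X_S$, where
$S=\bigcup S_j$. This set does not meet $T_{i_1}$, so $S\ne T$. The
exchange preserves multidegrees, so the coefficient of $X_S$ lies in
$P_{T\setminus S}$. Hence \eqref{eqterm3} belongs to $L_T$.
\end{proof}

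\begin{thm}\label{tshort}
If $\nu$ is a shortening degree over $k$, then
$d_k(n)\le(2\nu-2)^{n^2}$.
\end{thm}

\begin{proof}
The matrix $X_1$ is monic of degree $1$, with entries in $\fc_1=P$.
Applying Proposition \ref{pstepQ} $N$ times, we get a monic matrix of
degree $(2\nu-2)^N$ with entries in $\fc_{N+1}=0$. Now use Proposition
\ref{pred}.
\end{proof}

Together with Lemma \ref{lraz}, this gives:

\begin{cor}\label{cQ}
We have $d_\Q(n)\le(2n^2-2)^{n^2}$.\qed
\end{cor}

\section{Arbitrary rings}\label{s4}

In this section $k$ is arbitrary. We now keep track of the position of a
minor, and not only of its size.

\begin{defn}
The \emph{weight} of $I\subseteq[N]$ is $\omega(I)=\sum_{i\in I}i$. For
$t\ge1$ we put
\[\fb_t=\sum_{\omega(I)\ge t}\fa_I .\]
\end{defn}

We have $\fb_N=P$, again because $\Delta_{\{N\}}(X_\emptyset)=1$, and
$\fb_t=0$ for $t>N(N+1)/2$. Many sets can have the same weight. Part b)
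of the next lemma allows us to treat them all at once.

\begin{lemma}\label{lorth}
Let $I$ and $I'$ have weight $t\ge1$.\\
a) If $u$ is an $|I|$-tuple of increasing words and $c\in M$, then
\[\Delta_I(u)c\equiv\pi_{I,u}(c)\pmod{\fb_{t+1}}.\]
b) If $I\ne I'$, then $\fa_I\fa_{I'}\subseteq\fb_{t+1}$.
\end{lemma}

\begin{proof}
a) follows from Lemma \ref{lcramer}, since $\omega(I\cup\{\beta\})>t$
for $\beta\notin I$.

For b), let $\beta$ be the largest element of the symmetric difference of
$I$ and $I'$. By symmetry we may assume $\beta\in I'\setminus I$. Let
$\Delta_I(u)$ and $\Delta_{I'}(u')$ be among the defining generators of
$\fa_I$ and $\fa_{I'}$. The set $I\cup\{\beta\}$ has weight $>t$, and so
does $(I\setminus\{i\})\cup\{\beta\}$ for $i\in I$, $i<\beta$. By Lemma
\ref{lcramer} b), there are therefore elements $\gamma_i\in P$ such that
\[\Delta_I(u)\,w(\beta)\equiv\sum_{i\in I,\ i>\beta}\gamma_i\,w(i)
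\pmod{\fb_{t+1}}\]
for every increasing word $w$, with $\gamma_i$ independent of $w$. By the
choice of $\beta$, every index $i$ in this sum belongs to $I'$. So if we
multiply row $\beta$ of the determinant $\Delta_{I'}(u')$ by
$\Delta_I(u)$, it becomes a linear combination of the other rows modulo
$\fb_{t+1}$. Hence $\Delta_I(u)\Delta_{I'}(u')\in\fb_{t+1}$.
\end{proof}

\begin{prop}\label{pstepZ}
Let $t\ge1$. Suppose that there is a monic matrix $p$ of degree $m$ with
entries in $\fb_t$. Then there is a monic matrix of degree $4m$ with
entries in $\fb_{t+1}$.
\end{prop}

\begin{proof}
We use the copies $p_1,\dots,p_4$ of $p$. All congruences are modulo
$\fb_{t+1}$, and $I,I'$ denote sets of weight exactly $t$. There are two
steps.

1) \emph{Correcting $p_1p_2$.} Expand the entries of $p_1$ and $p_2$ by
Lemma \ref{lgraded} and multiply. A product of two minors is $\equiv0$ if
one of them has weight $>t$. By Lemma \ref{lorth} b), the same is true if
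they belong to different sets of weight $t$. Therefore
\[p_1p_2\equiv\sum_I z_I,\qquad
z_I=\sum_\alpha r_\alpha\,\Delta_I(u^\alpha)\,c_\alpha ,\]
where each summand is multilinear on $T_1\cup T_2$, $c_\alpha\in M_n(k)$,
$u^\alpha$ consists of increasing words with indices in $T_1$, and
$r_\alpha\in\fa_I$ is multihomogeneous. The last property holds because
$r_\alpha$ contains the minor coming from $p_2$. Put
\[q_I=\sum_\alpha r_\alpha\,\pi_{I,u^\alpha}(c_\alpha),\qquad
f_I=z_I-q_I,\qquad f=p_1p_2-\sum_Iq_I .\]
Each $q_I$ is multilinear on $T_1\cup T_2$ and is a combination of words
with indices in $T_1$, so $q_I\in L_{T_1\cup T_2}$. Thus:
\begin{itemize}
\item $f$ is monic on $T_1\cup T_2$, and $f\equiv\sum_If_I$;
\item the entries of $f_I$ lie in $\fa_I$, since the $r_\alpha$ do;
\item $f_I(i)=0$ for $i\in I$, by Lemma \ref{lcramer} a).
\end{itemize}

2) \emph{We have $\fb_t^2f\equiv0$.} By Lemma \ref{lorth} b),
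$\fb_t^2\subseteq\fb_{t+1}+\sum_I\fa_I^2$. So it suffices to consider
$\delta\,\Delta_I(u)f$, where $\delta\in\fa_I$ and $u$ consists of
increasing words. As $f\in M$, Lemma \ref{lorth} a) gives
\[\delta\,\Delta_I(u)f\equiv\delta\,\pi_{I,u}(f)
\equiv\sum_{I'}\pi_{I,u}(\delta f_{I'}).\]
The term $I'=I$ is zero, because $\pi_{I,u}$ depends only on the entries
numbered by $I$. For $I'\ne I$, the entries of $\delta f_{I'}$ lie in
$\fa_I\fa_{I'}\subseteq\fb_{t+1}$. This proves the claim.

The entries of $p_3p_4$ lie in $\fb_t^2$, hence $fp_3p_4\equiv0$. This
matrix is monic of degree $4m$ by Lemma \ref{lprod}.
\end{proof}

\begin{thm}\label{tZ}
For every $k$, and in particular for $k=\Z$, we have
\[d_k(n)\le2^{n^4-n^2+2}\le2^{n^4}.\]
\end{thm}

\begin{proof}
Start from $X_1$, whose entries lie in $\fb_N=P$, and apply Proposition
\ref{pstepZ} for $t=N,\dots,N(N+1)/2$. This takes $N(N-1)/2+1$ steps. It
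shows that $0$ is monic of degree $4^{N(N-1)/2+1}=2^{N^2-N+2}$, and
Proposition \ref{pred} applies.
\end{proof}

\section{A lower bound}\label{s5}

\begin{thm}\label{tlow}
For every $k$, we have $d_k(n)\ge n(n+1)/2$.
\end{thm}

\begin{proof}
Let $D=\operatorname{diag}(t_1,\dots,t_n)$, and let $Y_j=(y^{(j)}_{ab})$
for $1\le j\le n-1$, where all the $t_a$ and $y^{(j)}_{ab}$ are
independent commuting variables. Consider Kuzmin's word
\[W=Y_1D\,Y_2D^2\cdots Y_{n-1}D^{n-1},\]
which has $m=n(n+1)/2-1$ letters. Specialise $X_i$ to its $i$-th letter.
By Proposition \ref{pred}, it suffices to find a $k$-linear map which
kills the image of $L_{[m]}$ but not $W$.

For $\sigma\in\fS_n$, let
$y_\sigma=\prod_{j=1}^{n-1}y^{(j)}_{\sigma(j)\sigma(j+1)}$. For a matrix
$B$ over $k[t,y]$, put
\[\Lambda(B)=\sum_{\sigma\in\fS_n}\sgn(\sigma)\cdot
\bigl(\text{coefficient of $y_\sigma$ in $B_{\sigma(1)\sigma(n)}$}\bigr).\]
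This is a $k[t]$-linear map with values in $k[t]$. With $a_1=0$, we have
\begin{equation}\label{eqvdm}
\Lambda(Y_1D^{a_2}\cdots Y_{n-1}D^{a_n})
=\det\bigl(t_i^{a_j}\bigr)_{1\le i,j\le n}.
\end{equation}
In particular $\Lambda(W)$ is the Vandermonde determinant, which is
nonzero.

Now let $B$ be the image of $\mu X_S$, where $S\ne[m]$ and
$\mu\in P_{[m]\setminus S}$ is a monomial. There are two cases.
\begin{enumerate}
\item $S$ contains the positions of all the $Y_j$. Then $\mu$ specialises
to an element of $k[t]$, and $X_S$ to a word as in \eqref{eqvdm} with
$\sum a_j<n(n-1)/2$. Two of the $a_j$ are equal, so $\Lambda(B)=0$.
\item $S$ omits the position of some $Y_j$. If $y_\sigma$ occurs in
$B_{\sigma(1)\sigma(n)}$, then the arrows $\sigma(j)\to\sigma(j+1)$ for
which $Y_j$ is retained form a path from $\sigma(1)$ to $\sigma(n)$. As
the $\sigma(j)$ are distinct, such a path must use all $n-1$ arrows.
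Hence $\Lambda(B)=0$ again.\qedhere
\end{enumerate}
\end{proof}

\begin{rk}
For $n=2$ the lower bound is attained by the cubic equations of
\cite{ps,robson}. For large $n$ a wide gap remains. The exponential loss
in Theorem \ref{tshort} comes from the $n^2$ steps of the filtration
$(\fc_s)$, so a better shortening degree would not by itself make the
bound polynomial.
\end{rk}

\end{document}
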